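\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ES}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sdr}{s_{\mathrm{dR}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Zip}{G\text{-}\mathtt{Zip}_\kappa^{\mu}}
\newcommand{\Isom}{\mathbf{Isom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\subjclass[2020]{Primary 14G35, Secondary 11G18}
\begin{document}

\title[A short proof for E-O strata of Hodge type]{A short proof of the smoothness of the zip map for Shimura varieties of Hodge type}
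\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}\setcounter{tocdepth}{2}

\begin{abstract}
Let $\ES_0$ be the special fiber of the integral canonical model of a Shimura variety of Hodge type, with hyperspecial level at $p>2$. C.~Zhang constructed a $G$-zip on $\ES_0$, proved that its classifying morphism is smooth, and deduced the smoothness, dimensions and closure relations of the Ekedahl-Oort strata. We give a short proof of all of these statements. The $G$-zip is obtained from its fibers at closed points by one application of the flatness of orbit maps. Smoothness is obtained by writing down a preimage of each tangent vector. No Frobenius lift on the base and no description of a universal deformation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ekedahl-Oort stratification sorts abelian varieties in characteristic $p$ according to their $p$-torsion. It goes back to \cite{Oort} for Siegel modular varieties. For its extensions to other Shimura varieties we refer to Moonen-Wedhorn \cite{MW}, Viehmann-Wedhorn \cite{VW} and Vasiu \cite{Vasiu}. Pink, Wedhorn and Ziegler \cite{PWZ1}, \cite{PWZ2} introduced the stack of $G$-zips and determined its topology. A smooth morphism to that stack therefore gives a stratification whose basic properties are known.

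For Shimura varieties of Hodge type, such a morphism was found by Zhang \cite{Zhang}. He builds a $G$-zip first at closed points, then over complete local rings, and then globally. The second step uses Faltings's explicit formula for the Frobenius of a universal deformation, and smoothness is read off from the same formula. Goldring-Koskivirta \cite{GK} and Yan \cite{Yan} construct the morphism by factoring the crystalline Frobenius over $p$-adic lifts of affine open sets, equipped with Frobenius lifts. Andreatta \cite{And} extends smoothness to toroidal compactifications. Imai-Kato-Youcis \cite{IKY} and Madapusi-Youcis \cite{MY} prove smoothness for larger classes of Shimura varieties, by means of syntomic realizations and the stacks of Gardner-Madapusi \cite{GM}.

In this paper we reprove Zhang's results in their original generality. Let $(G,X)$ be a Shimura datum of Hodge type, let the level be small enough and hyperspecial at $p>2$, and let $\ES_0$ be the special fiber of the integral canonical model. We prove the following.

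1) (Theorem \ref{zip}) The de Rham cohomology of the abelian scheme over $\ES_0$, with its Hodge tensor, defines a $G$-zip of type $\mu$.

2) (Theorem \ref{smooth}) The resulting morphism $\zeta:\ES_0\to\Zip$ is smooth.

3) (Proposition \ref{strata}) The Ekedahl-Oort strata are indexed by a subset ${}^JW$ of the Weyl group. A non-empty stratum $\ES_0^w$ is smooth of pure dimension $l(w)$, and its closure is the union of the $\ES_0^{w'}$ with $w'\preceq w$. One stratum is open and dense, and at most one has dimension zero.

We work throughout with \emph{frames}: pairs $(a,b)$ of trivializations of de Rham cohomology that put Frobenius and Verschiebung in standard form. A frame is \emph{adapted} if $a$ and $b$ respect the tensor. For 1), the existence of an adapted frame at a point says that a certain vector lies in a certain orbit. Since $\ES_0$ is reduced, this can be tested at closed points, and the adapted frames then form a torsor because orbit maps are flat. For 2), the morphism $\zeta$ is presented by $(a,b)\mapsto a^{-1}b$. The equations relating $a$ to $b$ involve only the Frobenius pull back of $a$. So to first order one can move $a$ while $b$ stays parallel, and the Kodaira-Spencer map shows that $a$ can be moved in every direction.

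The computation at a single point (Lemma \ref{point}) is a condensed form of \cite[\S 2.2]{Zhang}. The pairs $(a,b)$ also occur in \cite[\S 3.2]{Zhang}, after the $G$-zip has been constructed, and the vanishing of the differential of Frobenius is used in Zhang's proof too. The idea of trivializing de Rham cohomology near a point by the Gauss-Manin connection, so that only the Hodge filtration moves, is taken from the treatment of the Siegel case by Ekedahl and van der Geer \cite[\S 8]{EG}. Zips with a connection are studied by Drinfeld \cite{Dr} and Shen \cite{Shen}. What we add is the orbit argument, which replaces all crystalline computations in families, and the resulting direct proof of 2).

Apart from standard facts, we quote two things: the description of the stack of $G$-zips (Theorem \ref{pwz}), and the part of Kisin's work that sets up the integral model and its tensor (Theorem \ref{kisin}). Both are also used in \cite{Zhang}. Kisin's proofs do rely on Faltings's deformation theory, but the statements we take from him say nothing about Frobenius in families. No result of \cite{Zhang} is assumed.

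\section{$F$-zips and $G$-zips}

Let $\kappa$ be a finite field of characteristic $p$, and $k$ an algebraic closure of $\kappa$. A superscript $(p)$ denotes pull back along the absolute Frobenius. In this section $G$ is a connected reductive group over $\mathbb{F}_p$, given as a closed subgroup of $\GL(\overline{\Lambda})$ for an $\mathbb{F}_p$-vector space $\overline{\Lambda}$. We put $M=\overline{\Lambda}\otimes\kappa$, so that $M^{(p)}=M$. We fix a cocharacter $\mu$ of $G_\kappa$ with weights $0$ and $1$ on $M$, and write
$$M=M^0\oplus M^1=M_0\oplus M_1$$
for the weight decompositions of $\mu$ and of $\mu^{(p)}$. Thus $M_i=(M^i)^{(p)}$. Let $e_0,e_1$ be the projectors onto $M_0,M_1$.

\subsection{$G$-zips}\label{Gzips}

The cocharacter $\mu$ defines opposite parabolic subgroups $P_\pm=L\ltimes U_\pm$ of $G_\kappa$. Here $P_+$ is the scheme-theoretic stabilizer of $M^1$, $P_-$ is that of $M^0$, and the projections $P_\pm\to L$ take a matrix to its block diagonal part (see \cite[\S 2.1]{CGP}). We write $q\mapsto\overline{q}$ for these projections and their Frobenius twists. The zip group is the smooth group
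$$E_G=\{(q_+,q_-)\in P_+\times P_-^{(p)}\mid \overline{q}_-=\overline{q}_+^{\,(p)}\}.$$
It acts on $G_\kappa$ by $g\mapsto q_+gq_-^{-1}$. Let $E_{\GL}$ be the zip group of $(\GL(\overline{\Lambda}),\mu)$. The description by block matrices gives an equality of group schemes
\begin{equation}\label{intersection}
E_G=E_{\GL}\cap(G_\kappa\times G_\kappa).
\end{equation}

\begin{definition}
A \emph{$G$-zip of type $\mu$} over a $\kappa$-scheme $S$ consists of a right $G$-torsor $I$, a $P_+$-subtorsor $I_+\subseteq I$, a $P_-^{(p)}$-subtorsor $I_-\subseteq I$, and an isomorphism of $L^{(p)}$-torsors $\iota:I_+^{(p)}/U_+^{(p)}\to I_-/U_-^{(p)}$. These objects form a stack $\Zip$. For $g\in G(S)$, we denote by $\underline{I}_g$ the $G$-zip $(G_S,\,P_{+,S},\,gP^{(p)}_{-,S},\,\iota_g)$, where $\iota_g$ sends the class of $1$ to the class of $g$.
\end{definition}

Let $W$ be the Weyl group of $G_k$, with length function $l$, Bruhat order $\leq$, longest element $w_0$ and Frobenius automorphism $\sigma$. Let $J$ be the type of $P_+$, and ${}^JW$ the set of shortest representatives of $W_J\backslash W$. Put $J'=w_0\sigma(J)w_0$, and let $z$ be the shortest element of $W_{J'}w_0W_{\sigma(J)}$. For $w,w'\in{}^JW$, write $w'\preceq w$ if $yw'z\sigma(y)^{-1}z^{-1}\leq w$ for some $y\in W_J$.

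\begin{theorem}[Pink-Wedhorn-Ziegler]\label{pwz}
\

1) The map $g\mapsto\underline{I}_g$ induces an isomorphism $[E_G\backslash G_\kappa]\cong\Zip$. In particular, $G_\kappa\to\Zip$ is smooth and surjective.

2) The $E_G$-orbits $G^w$ in $G_k$ are indexed by $w\in{}^JW$. The orbit $G^w$ is locally closed and smooth of dimension $\dim P_++l(w)$, and its closure is $\bigcup_{w'\preceq w}G^{w'}$.
\end{theorem}
\begin{proof}
See \cite[Proposition 3.11]{PWZ2} for 1), and \cite[Theorems 1.3, 1.4 and 7.5]{PWZ1} for 2).
\end{proof}

\subsection{Frames of an $F$-zip}\label{frames}

Let $\cA$ be an abelian scheme over a $\kappa$-scheme $S$, of relative dimension $\dim M^0=\dim M^1$. Let $\cH=\mathrm{H}^1_{\mathrm{dR}}(\cA/S)$, with Hodge subbundle $\cC$. The Frobenius and Verschiebung isogenies induce linear maps $F:\cH^{(p)}\to\cH$ and $V:\cH\to\cH^{(p)}$. One has
$$\Ker F=\im V=\cC^{(p)},\qquad \Ker V=\im F=:\cD,$$
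and $\cD$ is a subbundle (see \cite{BBM} and \cite[\S 7]{MW}). So $F$ and the inverse of $V$ induce an isomorphism
$$\varphi=\varphi_0\oplus\varphi_1:(\cH/\cC)^{(p)}\oplus\cC^{(p)}\longrightarrow\cD\oplus\cH/\cD.$$
The tuple $(\cH,\cC,\cD,\varphi)$ is the $F$-zip of $\cA$.

\begin{definition}
A \emph{frame} over an $S$-scheme $T$ is a pair $(a,b)$ of linear maps $M_T\to\cH_T$, with $a$ an isomorphism, such that
\begin{equation}\label{frame}
a(M^1_T)=\cC_T,\qquad F\circ a^{(p)}=b\circ e_0,\qquad V\circ b=a^{(p)}\circ e_1.
\end{equation}
\end{definition}

Suppose that $a$ satisfies the first condition. The other two then say exactly that $b$ equals $\varphi_0\circ a^{(p)}$ on $M_0$, and is congruent to $\varphi_1\circ a^{(p)}$ modulo $\cD$ on $M_1$. In other words, \eqref{frame} is equivalent to
\begin{equation}\label{graded}
a(M^1_T)=\cC_T,\qquad b(M_{0,T})=\cD_T,\qquad \gr b=\varphi\circ\gr a^{(p)}.
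\end{equation}
Here $\gr$ is taken for the filtration $M_1\subseteq M$ in the case of $a^{(p)}$, and for $M_0\subseteq M$ in the case of $b$. Both graded modules are identified with $M_0\oplus M_1$. In particular, $b$ is automatically an isomorphism.

\begin{lemma}\label{GLtorsor}
Frames exist Zariski locally on $S$. If $(a,b)$ is a frame over $T$, then the frames over $T$ are the pairs $(aq_+,bq_-)$ with $(q_+,q_-)\in E_{\GL}(T)$.
\end{lemma}
\begin{proof}
Locally we can choose $a$ with $a(M^1)=\cC$, and then choose $b$ with the graded map prescribed by \eqref{graded}. Again by \eqref{graded}, the pair $(aq_+,bq_-)$ is a frame if and only if $q_+$ stabilizes $M^1$, $q_-$ stabilizes $M_0$, and $\gr q_-=\gr q_+^{(p)}$. These are the conditions defining $E_{\GL}$.
\end{proof}

\section{Integral canonical models and $G$-zips}

\subsection{Integral canonical models}\label{models}

Let $(G,X)\hookrightarrow(\mathrm{GSp}(N,\psi),X')$ be an embedding of Shimura data, and $E$ the reflex field of $(G,X)$. Let $p>2$, and let $K=K_pK^p$ with $K_p$ hyperspecial and $K^p$ small enough. Fix a place of $E$ above $p$, with local ring $O\subseteq E$ and residue field $\kappa$. It is unramified over $p$.

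We recall the set-up of \cite[\S 2.3]{Kisin}. There is a lattice $N_{\mathbb{Z}}\subseteq N$ such that the closure of $G$ in $\GL(N_{\mathbb{Z}_{(p)}})$ is a reductive group scheme, still denoted by $G$, with $G(\mathbb{Z}_p)=K_p$. Put $\Lambda=N_{\mathbb{Z}_{(p)}}^\vee$. Then $G\subseteq\GL(\Lambda)$ is the scheme-theoretic stabilizer of a tensor $s\in\Lambda^\otimes$, where $(-)^\otimes$ is a fixed finite combination of duals, direct sums, tensor products, and symmetric and exterior powers. The Shimura variety $\mathrm{Sh}_K(G,X)$ embeds in the generic fiber of a fine moduli scheme $\mathscr{A}$ over $O$ of polarized abelian schemes with prime-to-$p$ level structure. Let $\ES^-$ be its closure in $\mathscr{A}$. The integral canonical model $\ES$ is the normalization of $\ES^-$, and $\ES_0=\ES\otimes_O\kappa$.

Let $\cA$ be the abelian scheme over $\ES$, and $\cH=\mathrm{H}^1_{\mathrm{dR}}(\cA/\ES)$, with Hodge subbundle $\cC$ and Gauss-Manin connection $\nabla$. Over the generic fiber, $s$ gives a horizontal section $\sdr$ of $\cH^\otimes$ \cite[\S 2.2]{Kisin}.

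Each point of $X$ gives a cocharacter of $G_{\mathbb{C}}$ acting on $\Lambda_{\mathbb{C}}$ with weight $1$ on the part of type $(1,0)$ and weight $0$ on the part of type $(0,1)$. Their conjugacy class is defined over $E$. Since $G_{\mathbb{Z}_p}$ is quasi-split, the class has a representative $\mu$ over $W(\kappa)$, namely its dominant member for a Borel pair over $\mathbb{Z}_p$. Write $\Lambda_{W(\kappa)}=\Lambda^0\oplus\Lambda^1$ for the weight decomposition. By the definitions of $\sdr$ and $\mu$, for each complex point $y$ of the Shimura variety there is an isomorphism
\begin{equation}\label{complex}
(\Lambda_{\mathbb{C}},\,s,\,\Lambda^1_{\mathbb{C}})\cong(\cH_y,\,s_{\mathrm{dR},y},\,\cC_y),
\end{equation}
where we may use any $O$-embedding $W(\kappa)\to\mathbb{C}$. We apply Section 1 to the reductions of $G$, $\Lambda$ and $\mu$ modulo $p$. Note that $\dim_{\mathbb{C}}X=\dim G_\kappa-\dim P_+$.

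\begin{theorem}[Kisin]\label{kisin}
\

1) The scheme $\ES$ is smooth over $O$, of relative dimension $\dim_{\mathbb{C}}X$, and $\ES\to\mathscr{A}$ is unramified.

2) The tensor $\sdr$ extends to a horizontal section of $\cH^\otimes$ over $\ES$.

3) Let $k'/\kappa$ be finite and $\tilde{x}\in\ES(W(k'))$. There is an isomorphism $\Lambda_{W(k')}\to\cH_{\tilde{x}}$ carrying $s$ to $s_{\mathrm{dR},\tilde{x}}$. Moreover, $s_{\mathrm{dR},\tilde{x}}$ is invariant under the crystalline Frobenius of $\cH_{\tilde{x}}[1/p]^\otimes$.
\end{theorem}
\begin{proof}
By \cite[Proposition 2.3.5]{Kisin}, the irreducible components of the completion of $\ES^-$ at a closed point of characteristic $p$ are formally smooth over $O$. Normalization commutes with completion for excellent schemes, so these components are the completions of $\ES$. This gives both assertions of 1). Part 2) is \cite[Corollary 2.3.9]{Kisin}; horizontality extends from the generic fiber by flatness. Part 3) is \cite[Corollary 1.4.3]{Kisin}, combined with the compatibility of Hodge tensors with the $p$-adic comparison isomorphism, as in the proof of \cite[Proposition 2.3.5]{Kisin}. See also \cite[\S\S 1.1, 1.3]{Kisin2}.
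\end{proof}

\subsection{Adapted frames at a point}

We use the notation of \S\ref{frames} for the abelian scheme over $\ES_0$.

\begin{definition}
A frame $(a,b)$ over an $\ES_0$-scheme is \emph{adapted} if $a(s)=b(s)=\sdr$. Adapted frames are represented by a closed subscheme $\ES_0^\#$ of $\Isom(M,\cH)\times_{\ES_0}\Isom(M,\cH)$. We define
$$\zeta^\#:\ES_0^\#\to G_\kappa,\qquad(a,b)\mapsto a^{-1}b.$$
\end{definition}

\begin{lemma}\label{point}
There is an adapted frame over every $x\in\ES_0(k)$.
\end{lemma}
\begin{proof}
By smoothness, $x$ lifts to a point $\tilde{x}\in\ES(W(k))$ which comes from the Witt vectors of a finite field. Theorem \ref{kisin} 3) gives an isomorphism $\tilde{a}:\Lambda_{W(k)}\to\cH_{\tilde{x}}$ with $\tilde{a}(s)=\sdr$.

We first arrange that $\tilde{a}(\Lambda^1)=\cC_{\tilde{x}}$. Let $\widetilde{P}\subseteq G_{W(k)}$ be the parabolic subgroup stabilizing $\Lambda^1$. The map from $G_{W(k)}/\widetilde{P}$ to the Grassmannian of $\Lambda_{W(k)}$ is a proper monomorphism, hence a closed immersion. By \eqref{complex}, the point $\tilde{a}^{-1}(\cC_{\tilde{x}})$ lies in this closed subscheme after an $O$-embedding $W(k)\to\mathbb{C}$. So it already does over $W(k)$. As $\widetilde{P}$ is smooth and $W(k)$ is strictly henselian, this point is $g\Lambda^1$ for some $g\in G(W(k))$. We replace $\tilde{a}$ by $\tilde{a}g$.

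Let $(\sigma)$ denote pull back along the Frobenius of $W(k)$. The module $\cH_{\tilde{x}}$ is the crystalline cohomology of $\cA_x$, so it carries lifts of $F$ and $V$ with $VF=p$. Let $\tilde{e}_0,\tilde{e}_1$ be the weight projectors of $\mu^{(\sigma)}$, so that $\mu^{(\sigma)}(p)=\tilde{e}_0+p\tilde{e}_1$. Put
$$\tilde{b}=F\circ\tilde{a}^{(\sigma)}\circ\mu^{(\sigma)}(p)^{-1}:\Lambda_{W(k)}[1/p]\to\cH_{\tilde{x}}[1/p].$$
Each of the three factors respects the tensors, so $\tilde{b}(s)=\sdr$. Since $F$ kills $\cC_x^{(p)}$ modulo $p$, the map $\tilde{b}$ sends $\Lambda_{W(k)}$ into $\cH_{\tilde{x}}$. We have
$$F\circ\tilde{a}^{(\sigma)}=\tilde{b}\circ(\tilde{e}_0+p\tilde{e}_1),\qquad V\circ\tilde{b}=\tilde{a}^{(\sigma)}\circ(p\tilde{e}_0+\tilde{e}_1).$$
Thus the reduction $(a,b)$ of $(\tilde{a},\tilde{b})$ satisfies \eqref{frame}. In particular $b$ is an isomorphism, and hence so is $\tilde{b}$. The equality $\tilde{b}(s)=\sdr$ therefore holds integrally and can be reduced modulo $p$.
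\end{proof}

\subsection{The $G$-zip on the special fiber}

Recall that if a smooth algebraic group $\Gamma$ over $k$ acts on a variety, then the orbit $\Omega$ of a $k$-point is locally closed. Moreover, for the reduced structure on $\Omega$, the orbit map $\Gamma\to\Omega$ is faithfully flat, by generic flatness and homogeneity. It is therefore a torsor under the scheme-theoretic stabilizer (see \cite[II, \S 5, no.~3]{DG}).

\begin{proposition}\label{torsor}
The morphism $\ES_0^\#\to\ES_0$ is an $E_G$-torsor. In particular it is smooth and surjective.
\end{proposition}
\begin{proof}
We may extend scalars to $k$, and work over an open set $S\subseteq\ES_{0,k}$ on which there is a frame $(a,b)$, not necessarily adapted. Let $E_{\GL}$ act on $M_k^\otimes\oplus M_k^\otimes$ through its two projections to $\GL(M)$, and let $\Omega$ be the orbit of $(s,s)$. By \eqref{intersection}, the stabilizer of $(s,s)$ is $E_G$. Consider the morphism
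$$f=(a^{-1}(\sdr),\,b^{-1}(\sdr)):S\to M_k^\otimes\oplus M_k^\otimes.$$
By Lemma \ref{GLtorsor}, adapted frames over an $S$-scheme $T$ correspond to elements $q\in E_{\GL}(T)$ with $q\cdot(s,s)=f_T$. So Lemma \ref{point} says that $f$ maps $S(k)$ into $\Omega(k)$. As $S$ is reduced and of finite type over $k$, the morphism $f$ factors through $\Omega$. Hence $\ES_0^\#|_S$ is the pull back along $f$ of the $E_G$-torsor $E_{\GL}\to\Omega$.
\end{proof}

Let $I\subseteq\Isom(M,\cH)$ be the scheme over $\ES_0$ of isomorphisms carrying $s$ to $\sdr$. Let $I_+\subseteq I$ consist of those carrying $M^1$ to $\cC$, and $I_-\subseteq I$ of those carrying $M_0$ to $\cD$. These are the schemes of \cite[Theorem 2.4.1]{Zhang}.

\begin{theorem}\label{zip}
The schemes $I$, $I_+$, $I_-$ are torsors under $G_\kappa$, $P_+$, $P_-^{(p)}$ respectively. Composition of graded maps with $\varphi$ defines an isomorphism $\iota:I_+^{(p)}/U_+^{(p)}\to I_-/U_-^{(p)}$ of $L^{(p)}$-torsors. So $\underline{I}=(I,I_+,I_-,\iota)$ is a $G$-zip of type $\mu$, and defines a morphism $\zeta:\ES_0\to\Zip$. The base change of $\zeta$ along $G_\kappa\to\Zip$ is $\zeta^\#$.
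\end{theorem}
\begin{proof}
By Proposition \ref{torsor}, there is an adapted frame $(a,b)$ \'etale locally on $\ES_0$. Then $I=aG_\kappa$, $I_+=aP_+$ and $I_-=bP_-^{(p)}$. Passing to graded maps identifies $I_+^{(p)}/U_+^{(p)}$ with $(\gr a^{(p)})L^{(p)}$, and $I_-/U_-^{(p)}$ with $(\gr b)L^{(p)}$. By \eqref{graded}, composition with $\varphi$ carries the first onto the second, equivariantly.

An isomorphism $\underline{I}_g\to\underline{I}_T$ over an $\ES_0$-scheme $T$ is determined by the image $a\in I(T)$ of $1$. The conditions on $a$ are that $a\in I_+(T)$, that $b:=ag\in I_-(T)$, and that $\gr b=\varphi\circ\gr a^{(p)}$. They say that $(a,b)$ is an adapted frame with $a^{-1}b=g$. This proves the last assertion.
\end{proof}

\section{Ekedahl-Oort strata}

\subsection{Smoothness of $\zeta$}

Put $R=k[\epsilon]/(\epsilon^2)$. Let $v:\Spec R\to\ES_{0,k}$ be a tangent vector at $x\in\ES_0(k)$. Parallel transport along $v$ is the $R$-linear isomorphism
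$$c_v:\cH_x\otimes_kR\to v^*\cH,\qquad m(x)\mapsto v^*m-\epsilon\nabla_vm,$$
where $m$ is a local section of $\cH$. It is well defined by the Leibniz rule. The submodule $c_v^{-1}(v^*\cC)$ is spanned by the elements $m(x)+\epsilon\nabla_vm$ for sections $m$ of $\cC$. It is thus the deformation of $\cC_x$ corresponding to the Kodaira-Spencer map
$$\theta(v):\cC_x\to\cH_x/\cC_x,\qquad m(x)\mapsto\nabla_vm\bmod\cC_x.$$

\begin{lemma}\label{transport}
\

1) We have $c_v(s_{\mathrm{dR},x})=v^*\sdr$, $F\circ c_v^{(p)}=c_v\circ F_x$ and $V\circ c_v=c_v^{(p)}\circ V_x$.

2) The linear map $\theta:T_x\ES_{0,k}\to\Hom(\cC_x,\cH_x/\cC_x)$ is injective.
\end{lemma}
\begin{proof}
Parallel transport is compatible with tensor constructions and horizontal maps. The tensor $\sdr$ is horizontal, and so are $F$ and $V$, being induced by morphisms between $\cA$ and $\cA^{(p)}$. The Gauss-Manin connection of $\cA^{(p)}$ is the Frobenius pull back of $\nabla$, for which the sections $m\otimes1$ of $\cH^{(p)}$ are horizontal. Its parallel transport therefore sends $m(x)\otimes1$ to $v^*m\otimes1$, which equals $c_v(m(x))\otimes1$ because $\epsilon^p=0$. So this transport is $c_v^{(p)}$, and 1) follows.

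The tangent bundle of $\cA_x$ is trivial, so $\mathrm{H}^1(\cA_x,T_{\cA_x})=\Hom(\cC_x,\cH_x/\cC_x)$. Under this identification, $\theta(v)$ is the class of the deformation $v^*\cA$, up to sign \cite[Proposition 1.4.1.7]{Katz}. If it vanishes, then $v^*\cA$ is a constant deformation. By rigidity \cite[\S 6.1]{GIT}, its group law, polarization and level structure are then constant too, so $v$ maps to the zero tangent vector of $\mathscr{A}$. As $\ES\to\mathscr{A}$ is unramified, $v=0$.
\end{proof}

\begin{theorem}\label{smooth}
The morphism $\zeta:\ES_0\to\Zip$ is smooth.
\end{theorem}
\begin{proof}
By Theorem \ref{pwz} 1) and Theorem \ref{zip}, it is enough to prove that $\zeta^\#$ is smooth. Its source is smooth by Proposition \ref{torsor}, and so is its target. We therefore have to show that its differential is surjective at each adapted frame $(a,b)$ over a point $x\in\ES_0(k)$.

Put $\mathfrak{g}=\Lie G_k$ and $\mathfrak{p}=\Lie P_{+,k}$. Using $a$, we view $\theta$ as a map to $\Hom(M^1_k,M_k/M^1_k)$, which contains $\mathfrak{g}/\mathfrak{p}$ as a subspace. For a tangent vector $v$ at $x$ and $Y\in\mathfrak{g}$, define
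$$a'=c_v\circ a\circ(1+\epsilon Y),\qquad b'=c_v\circ b.$$
By Lemma \ref{transport} 1), both maps carry $s$ to $v^*\sdr$. Since $(1+\epsilon Y)^{(p)}=1$, the same lemma gives
$$F\circ a'^{(p)}=c_v\circ F_x\circ a^{(p)}=b'\circ e_0,\qquad V\circ b'=c_v^{(p)}\circ V_x\circ b=a'^{(p)}\circ e_1.$$
Hence $(a',b')$ is an adapted frame over $v$ if and only if $a'(M^1_R)=v^*\cC$, that is, if and only if
\begin{equation}\label{KS}
\theta(v)=Y\bmod\mathfrak{p}.
\end{equation}

For every $v$ there is a $Y$ satisfying \eqref{KS}. Indeed, $(a,b)$ lifts to some adapted frame over $v$, by Proposition \ref{torsor}. The first member of that frame differs from $c_v\circ a$ by an element of $\Ker(G(R)\to G(k))$, so it has the form $a'$, and it carries $M^1_R$ to $v^*\cC$. Thus $\theta$ takes values in $\mathfrak{g}/\mathfrak{p}$. As $\theta$ is injective and $\dim T_x\ES_{0,k}=\dim\mathfrak{g}/\mathfrak{p}$, it maps onto $\mathfrak{g}/\mathfrak{p}$.

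So for every $Y\in\mathfrak{g}$ there is a $v$ satisfying \eqref{KS}. The corresponding pair $(a',b')$ is a tangent vector to $\ES^\#_{0,k}$ at $(a,b)$, and
$$\zeta^\#(a',b')=(1-\epsilon Y)\,a^{-1}b.$$
Every tangent vector to $G_k$ at $a^{-1}b$ is of this form.
\end{proof}

\subsection{Dimensions and closures}

\begin{definition}
For $w\in{}^JW$, the \emph{Ekedahl-Oort stratum} $\ES_0^w\subseteq\ES_{0,k}$ is the inverse image under $\zeta$ of the locally closed substack $[E_G\backslash G^w]$.
\end{definition}

\begin{proposition}\label{strata}
The scheme $\ES_{0,k}$ is the disjoint union of the locally closed subschemes $\ES_0^w$, $w\in{}^JW$. Each non-empty $\ES_0^w$ is smooth of pure dimension $l(w)$, and
$$\overline{\ES_0^w}=\bigcup_{w'\preceq w}\ES_0^{w'}.$$
Exactly one stratum is open and dense, and only $\ES_0^1$ can have dimension zero. If $\ES_0^1$ is non-empty, then so is every stratum.
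\end{proposition}
\begin{proof}
The inverse image of $\ES_0^w$ under the smooth surjection $\ES^\#_{0,k}\to\ES_{0,k}$ is $(\zeta^\#)^{-1}(G^w)$. Inverse images under smooth morphisms preserve smoothness and codimension, and commute with closure because smooth morphisms are open. By Theorem \ref{pwz} 2), we obtain the closure formula, and that $\ES_0^w$ is smooth of pure codimension
$$\dim G_k-\dim P_+-l(w)=\dim\ES_0-l(w).$$
As $G_k$ is irreducible and has finitely many orbits, exactly one orbit is dense, and it is open. The corresponding stratum is then open and dense. Finally, $1$ is the only element of length zero, and $1\preceq w$ for all $w$.
\end{proof}

\end{document}
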